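# Distributed Knowing How: Finite Automata, Concurrent Games and Exact Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wang proved that their system SDKH for distributed knowing how is strongly complete, using infinite models with irreducible group actions. We show that it is strongly complete for deterministic automata with individual actions only, and that a consistent formula has such a model of exponential size. Over concurrent games SDKH is incomplete. We add one axiom scheme and prove completeness for finite games. For both logics we determine the complexity of satisfiability for every number of agents.

## 1. Setting and results

### The logic

Fix a finite nonempty set $I$ of agents. The formulas of [1] are
$$\varphi::=\top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid K_G\varphi\mid Kh_G\varphi\qquad(G\subseteq I).$$
A *model* has states $S$, a valuation, equivalence relations $\sim_i$, and sets $A_G$ of atomic actions, each interpreted as a binary relation on $S$. It is required that $A_\emptyset=\emptyset$, and that $A_G\cap A_H=\emptyset$ when $G\subsetneq H$. The classes $[s]_G$ of $\sim_G=\bigcap_{i\in G}\sim_i$ are the *$G$-classes*. The formula $K_G\varphi$ holds at $s$ if $\varphi$ holds throughout $[s]_G$. Thus $U:=K_\emptyset$ is the universal modality.

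A *$G$-action* is a relation $a_1\cap\dots\cap a_k$, where $k\ge1$, $a_j\in A_{G_j}$, and the $G_j$ are pairwise disjoint subsets of $G$. These are exactly the relations of the distributed actions of $G$ [1, Proposition 14]. An action is *executable* on a set if each member has a successor under it. These successors are its *outcomes* from that set.

A *strategy* $\sigma$ assigns to some $G$-classes $C$ a $G$-action executable on $C$. An execution passes from $C$ to any class containing an outcome of $\sigma(C)$ from $C$, and stops where $\sigma$ is undefined. The formula $Kh_G\varphi$ holds at $s$ if, for some strategy, every maximal execution from $[s]_G$ is finite and ends in a class where $\varphi$ holds throughout.

The system SDKH consists of propositional logic, S5 (with necessitation) for each $K_G$, and these axioms, where $G\subseteq H$:

- (A1) $K_G\varphi\to K_H\varphi$ and $Kh_G\varphi\to Kh_H\varphi$
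- (A2) $K_G\varphi\to Kh_G\varphi$ and $Kh_\emptyset\varphi\to K_\emptyset\varphi$
- (A3) $Kh_G\varphi\to K_GKh_G\varphi$
- (A4) $U(\varphi\to\psi)\to U(Kh_G\varphi\to Kh_G\psi)$
- (A5) $\neg Kh_G\bot$
- (A6) $Kh_G\varphi\to Kh_GK_G\varphi$
- (A7) $Kh_GKh_G\varphi\to Kh_G\varphi$

### Best previous results

Liu and Wang [1] prove that SDKH is sound and strongly complete for the class of all models. They leave decidability open. They also ask for the logics of subclasses closer to coalition logic and ATL, in particular the class in which only individuals have atomic actions.

Wang and de Haan [2] prove that model checking is $\Delta_2^p$-complete and name satisfiability as the next problem. For the fragment with singleton groups only, which goes back to Fervari, Herzig, Li and Wang [3], Li [4] proves PSPACE-completeness with at least two agents.

Over games, Naumov and Tao [5] axiomatize *one-step* coalition know-how. Goranko and van Drimmelen [6] axiomatize ATL, which has perfect information and a next-step operator. I know of no previous axiomatization of multi-step distributed know-how over games.

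### New results

We use three classes of models.

- An **automaton model** has $A_G=\emptyset$ unless $|G|=1$. All agents have the same atomic actions, and each is a total function $S\to S$.
- A model is **independent** if, whenever atomic actions of pairwise disjoint groups are each executable at a state, so is their intersection. The same then holds for $G_j$-actions of pairwise disjoint groups $G_j$.
- A **game model** has $A_G=\emptyset$ unless $|G|=1$, and the sets $A_i$ are nonempty and disjoint. There is a function $o:S\times\prod_iA_i\to S$, with each $o(s,\cdot)$ injective, such that $a\in A_i$ is the relation $\{(s,o(s,\alpha)):\alpha_i=a\}$.

Game models are deterministic concurrent games with imperfect information. By injectivity, the outcomes of a joint action $(a_i)_{i\in G}$ from $s$ are exactly the states $o(s,\alpha)$ with $\alpha$ extending it. Hence game models are independent. Injectivity can always be arranged by recording the last profile in an unobserved coordinate.

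Let $n=|\varphi|+|I|$, with groups written as lists of agents.

**Theorem 1.** SDKH is strongly complete for automaton models. Every consistent formula has an automaton model with $2^{O(n)}$ states and $O(n)$ atomic actions.

So SDKH axiomatizes every class containing the automaton models. This answers the question of [1] about individual atomic actions.

For games we need a new axiom. A *goal* is a formula $e=Kh_G\psi$ with $G\ne\emptyset$. Write $G_e=G$ and $e^\circ=K_G\psi$. The goal is *pending* where $e\wedge\neg e^\circ$ holds. A *bundle* $B$ is a finite set of goals with pairwise disjoint groups. Put
$$G_B=\bigcup_{e\in B}G_e,\qquad \mathrm{Pend}(B)=\bigwedge_{e\in B}(e\wedge\neg e^\circ).$$
For $G\ne\emptyset$ and a finite set $F$ of goals, define
$$\mathrm{Step}^F_G\chi:=K_G\bigwedge_B\Big(\mathrm{Pend}(B)\to Kh_{G\cup G_B}\big(\chi\wedge\textstyle\bigwedge B\big)\Big),$$
where $B$ ranges over the bundles $B\subseteq F$ with $G_B\cap G=\emptyset$, including $B=\emptyset$. The *cooperative induction* scheme is
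$$U(\mathrm{Step}^F_G\chi\to\chi)\to(Kh_G\chi\to\chi).\tag{CI}$$
The formula $\mathrm{Step}^F_G\chi$ substitutes for the missing next-step operator. If $G$ can reach $\chi$ in one step, other groups with pending goals can preserve their know-how during that step.

**Theorem 2.** SDKH+CI is sound for independent models and complete for finite game models. Every consistent formula has a game model with $2^{O(n^2)}$ states and $O(n)$ actions per agent.

For $|I|\ge2$, SDKH alone is incomplete for independent models and for game models. Moreover, compactness fails over both classes, so no finitary system is sound and strongly complete for either.

**Theorem 3.** Over all models, and over each of the three classes above, satisfiability has the following complexity.

| Agents | Full language | Without the empty group |
|---|---|---|
| 1 | NP-complete | NP-complete |
| 2 | EXPTIME-complete | PSPACE-complete |
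| 3 or more | EXPTIME-complete | EXPTIME-complete |

It is decidable in time $2^{O(n)}$ even when $I$ is part of the input.

The proofs borrow several familiar ideas: type elimination [7], cycling through eventualities [8], actions as votes for formulas [5, 6], and copying states to obtain true intersections [9]. We implement copying by additive secret sharing. The plain requests below correspond to Li's tableau rule [4] and the existence lemma of [1]. The lower bounds are routine and use only epistemic operators.

## 2. Tools

### Ranks

The next lemma is the usual attractor characterization. For finite models it appears in [2].

**Lemma 4.** Let $e=Kh_G\psi$ be a goal. Let $W_0$ be the truth set of $e^\circ$. For an ordinal $\alpha>0$, obtain $W_\alpha$ from $W_{<\alpha}=\bigcup_{\beta<\alpha}W_\beta$ by adding every $G$-class on which some $G$-action is executable with all outcomes in $W_{<\alpha}$. Then the truth set of $e$ is $W=\bigcup_\alpha W_\alpha$.

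*Proof.* Call the least $\alpha$ with $s\in W_\alpha$ the *$e$-rank* of $s$. On each class of positive rank choose an action that lowers the rank. This strategy witnesses $e$ throughout $W$.

Suppose $\sigma$ witnesses $e$ at $s\notin W$. An execution from $[s]_G$ cannot stop at a class $C$ outside $W$, since $e^\circ$ fails there. So $\sigma(C)$ is defined. It has an outcome outside $W$, since otherwise $C$ would be added after the sequence stabilizes. This gives an infinite execution, a contradiction. ∎

In particular, if a $G$-action is executable on $[s]_G$ and all its outcomes satisfy $e$, then $s$ satisfies $e$.

### Types

By (A4), necessitation and T, each $Kh_G$ is provably monotone. Replacement of provable equivalents is therefore admissible. By (A2), we may replace $Kh_\emptyset$ by $U$ in the formulas to be satisfied.

A *modal formula* $\mu$ is a goal or a formula $K_G\psi$, and $G_\mu$ denotes its group. Put $f_0=Kh_I\bot$. A set of formulas is *closed* if it contains $f_0$ and is closed under subformulas and under $e\mapsto e^\circ$.

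Fix a closed set $\Sigma$ without $Kh_\emptyset$, and let $E$ be its set of goals. For a single formula $\varphi$ we take the least closed set containing it. In that case $|\Sigma|$ and $\sum_{\mu\in\Sigma}|G_\mu|$ are $O(n)$.

A *type* is a map $t$ from a closed subset of $\Sigma$ to $\{0,1\}$ that respects $\top,\neg,\wedge$ and satisfies, on its domain,
$$t(K_G\psi)\le t(\psi),\qquad t(e^\circ)\le t(e),\qquad t(f_0)=0.$$
Outside the domain we write $t(\psi)=2$. A type is *total* if its domain is $\Sigma$. Other types are needed only for the PSPACE bound. A goal $e$ is *pending in $t$* if $t(e)=1$ and $t(e^\circ)=0$.

Write $t\equiv_Hu$ if $t(\mu)=u(\mu)$ for all modal $\mu\in\Sigma$ with $G_\mu\subseteq H$. A *demand* of $t$ is a formula $K_H\psi$ with $t(K_H\psi)=0$. A *witness* for it is a type $u\equiv_Ht$ with $u(\psi)=0$. Types related by $\equiv_H$ have the same $K_H$-demands, with the same witnesses.

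A nonempty set $T$ of types is *saturated* if its members are pairwise $\equiv_\emptyset$-related and all their demands have witnesses in $T$.

**Lemma 5.** Label the states of a model by types $t_s$, and let $p$ be true at $s$ iff $t_s(p)=1$. Assume:

- **(L1)** If $s\sim_Hs'$, then $t_s\equiv_Ht_{s'}$. For each demand $K_H\psi$ of $t_s$, some $s'\sim_Hs$ has $t_{s'}(\psi)=0$.
- **(L2)** For each $e\in E$ there is $r_e:S\to\mathbb N$ with the following property. If $e$ is pending in $t_s$, some $G_e$-action is executable on $[s]_{G_e}$, and all its outcomes $s'$ from that class have $t_{s'}(e)=1$ and $r_e(s')<r_e(s)$.
- **(L3)** If $f\in E$ and $t_s(f)=0$, every $G_f$-action executable on $[s]_{G_f}$ has an outcome $s'$ from that class with $t_{s'}(f)=0$.

Then, for $\psi$ in the domain of $t_s$, we have $s\models\psi$ iff $t_s(\psi)=1$.

*Proof.* Induct on formulas. The Boolean cases are immediate, and (L1) gives the $K_H$ case. For a goal $e=Kh_G\psi$, the induction hypothesis for $\psi$ and the $K_G$ case give the claim for $e^\circ$.

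If $t_s(e)=1$, then $s\models e$ by induction on $r_e(s)$: either $t_s(e^\circ)=1$, or (L2) and Lemma 4 apply.

If some state with $t_s(e)=0$ satisfies $e$, take one of least $e$-rank. Its rank is positive because $t_s(e^\circ)=0$. Applying (L3) to a rank-lowering action contradicts minimality. ∎

### Secret sharing

**Lemma 6.** Let $v_j:X\to\mathbb Z_Q$ be a family of maps, each with an associated nonempty group $G_j$. Write $x\approx_Hy$ if $v_j(x)=v_j(y)$ whenever $G_j\subseteq H$. There are a set $\widehat X$, equivalence relations $\sim_i$ on it, and a surjection $\widehat X\to X$ that maps each $\sim_H$-class onto an $\approx_H$-class, for every $H$. In the finite case, $|\widehat X|\le|X|\,Q^{\sum_j|G_j|}$.

*Proof.* Let $\widehat X$ consist of the pairs $(x,z)$, where $z=(z_{j,i})_{j,\,i\in G_j}$ has entries in $\mathbb Z_Q$ and
$$\sum_{i\in G_j}z_{j,i}=v_j(x)\quad\text{for all }j.$$
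Two pairs are $\sim_i$-related if all their entries with second index $i$ agree. Then $(x,z)\sim_H(y,z')$ implies $x\approx_Hy$.

Conversely, let $(x,z)\in\widehat X$ and $x\approx_Hy$. For each $j$ with $G_j\not\subseteq H$, choose $i\in G_j\setminus H$ and add $v_j(y)-v_j(x)$ to $z_{j,i}$. This gives $(y,z')\in\widehat X$ with $(y,z')\sim_H(x,z)$. ∎

### Maximal consistent sets

Work in SDKH or SDKH+CI. Fix a maximal consistent set, and let $\mathcal C$ consist of all maximal consistent sets that agree with it on the formulas $U\psi$. On $\mathcal C$, let $\equiv_H$ mean agreement on all modal formulas of the language whose group is contained in $H$.

**Lemma 7.** Let $\Delta\in\mathcal C$.

(a) $K_H\psi\in\Delta$ iff $\psi\in\Delta'$ for all $\Delta'\in\mathcal C$ with $\Delta'\equiv_H\Delta$. In particular, $U\psi\in\Delta$ iff $\psi$ belongs to all members of $\mathcal C$.

(b) If $e\in\Delta$ and $f\notin\Delta$ are goals with $G_e\subseteq G_f$, some $\Delta'\in\mathcal C$ contains $e^\circ$ and omits $f$.

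*Proof.* (a) The forward direction follows from T. If $K_H\psi\notin\Delta$, normality lets us extend $\{\theta:K_H\theta\in\Delta\}\cup\{\neg\psi\}$ to a maximal consistent set $\Delta'$. For $G_\mu\subseteq H$, S5, (A1) and (A3) prove $\mu\to K_H\mu$ and $\neg\mu\to K_H\neg\mu$. Hence $\Delta'\in\mathcal C$ and $\Delta'\equiv_H\Delta$.

(b) Otherwise $U(e^\circ\to f)\in\Delta$ by (a). From $e$, axioms (A6) and (A1) give $Kh_{G_f}e^\circ\in\Delta$. Then (A4) and T give $Kh_{G_f}f\in\Delta$, and (A7) gives $f\in\Delta$, a contradiction. ∎

Each $\Delta$ determines a total type $t_\Delta$. By (a), the set $T_{\mathcal C}=\{t_\Delta:\Delta\in\mathcal C\}$ is saturated.

## 3. Automaton models

A *plain request* is a pair $(e,f)\in E^2$ with $G_e\subseteq G_f$. A type $t$ *raises* it if $t(e)=1$ and $t(f)=0$. A *witness* for it is a type $u$ with $u(e^\circ)=1$ and $u(f)=0$. A *plain quasimodel* is a saturated set containing a witness for every plain request raised by its members.

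**Lemma 8.** For every plain quasimodel $T$ there is an automaton model satisfying (L1)–(L3) whose set of labels is $T$.

*Proof.* Apply Lemma 6 to $T$, with $Q=3$ and the maps $t\mapsto t(\mu)$ of group $G_\mu$, for the modal $\mu\in\Sigma$ with $G_\mu\ne\emptyset$. Put
$$S=\widehat T\times\mathbb Z_2^I\times E.$$
Label $(x,b,f)$ by the type underlying $x$. Let $(x,b,f)\sim_i(x',b',f')$ iff $x\sim_ix'$ and $b_i=b'_i$. Saturation and Lemma 6 give (L1).

Suppose $e\in E$ has value 1 in some member of $T$. That member raises $(e,f_0)$, so some label gives $e^\circ$ value 1. For each $f\in E$, choose a state $w(e,f)$ whose label gives $e^\circ$ value 1 and, if possible, also gives $f$ value 0.

Every agent has the actions $a_{e,c}$, for $e\in E$ and $c\in\mathbb Z_2$. At $s=(x,b,f)$ put
$$a_{e,c}(s)=\begin{cases}w(e,f)&\text{if }t_s(e)=1\text{ and }\sum_{i\in G_e}b_i=c,\\ s&\text{otherwise.}\end{cases}$$

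*(L2).* Let $r_e$ be 1 where $e$ is pending in the label and 0 elsewhere. Suppose $e$ is pending in $t_s$. The value of $e$ and the sum $c=\sum_{i\in G_e}b_i$ are constant on $[s]_{G_e}$. So every outcome of $a_{e,c}$ from this class has a label giving $e^\circ$, and hence $e$, value 1.

*(L3).* Let $t_s(f)=0$, $H=G_f$ and $C=[s]_H$. All labels on $C$ give $f$ value 0. An $H$-action executable on $C$ is contained in some function $a_{e,c}$, so it coincides with that function on $C$.

If the second clause of the definition applies at some state of $C$, that state is the required outcome. Otherwise the first clause applies throughout $C$. This forces $G_e\subseteq H$, because flipping $b_i$ for $i\in G_e\setminus H$ would change the sum without leaving $C$. So $t_s$ raises $(e,f)$, and the label of $w(e,f)$ gives $f$ value 0. The third coordinate is unobserved, so $C$ contains a state with third coordinate $f$. Its outcome is $w(e,f)$. ∎

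**Proof of Theorem 1.** Extend the given consistent set to a maximal one and form $\mathcal C$. Let $\Sigma$ be the least closed set containing the given set. By Lemma 7, $T_{\mathcal C}$ is a plain quasimodel. Lemmas 8 and 5, which do not require $\Sigma$ to be finite, give an automaton model of the set.

For a single formula, the model has at most $2^{|\Sigma|}\,3^{O(n)}\,2^{|I|}\,|E|=2^{O(n)}$ states, and $2|E|$ atomic actions. ∎

## 4. Game models

### Soundness

**Lemma 9.** CI is valid in independent models.

*Proof.* Suppose $\mathrm{Step}^F_G\chi\to\chi$ holds everywhere. We show by induction on rank that every state $s$ satisfying $Kh_G\chi$ satisfies $K_G\chi$. Rank 0 is immediate. At positive rank, the induction hypothesis gives a $G$-action $d$, executable on $[s]_G$, whose outcomes satisfy $K_G\chi$.

Let $s'\in[s]_G$, and let $B$ be a bundle with $G_B\cap G=\emptyset$ and $s'\models\mathrm{Pend}(B)$. For each $e\in B$, Lemma 4 gives a $G_e$-action $d_e$, executable on $[s']_{G_e}$, whose outcomes satisfy $e$.

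Put $H=G\cup G_B$. By independence, the $H$-action $d\cap\bigcap_{e\in B}d_e$ is executable on $[s']_H$. Its outcomes satisfy $K_G\chi\wedge\bigwedge B$, and therefore $K_H(\chi\wedge\bigwedge B)$. Hence $s'\models Kh_H(\chi\wedge\bigwedge B)$.

Thus $\mathrm{Step}^F_G\chi$ holds throughout $[s]_G$, and so does $\chi$. ∎

### Game quasimodels

From now on $\Sigma$ is the least closed set containing a formula $\varphi$, and $m=|E|$.

A *joint request* is a pair $(B,f)$, where $B\subseteq E$ is a nonempty bundle, $f\in E$, and $G_B\subseteq G_f$. It is an *$e$-request* if $e\in B$. A type $t$ *raises* it if every member of $B$ is pending in $t$ and $t(f)=0$. A *witness* for it is a type $u$ with $u(f)=0$ and $u(e)=1$ for all $e\in B$.

Witnesses must also make progress towards the goals. Let $T$ be any set of types. An *$e$-cluster* is a set $Y\subseteq T$ such that $e$ is pending in every member, and every demand $K_H\psi$ of a member with $G_e\subseteq H$ has a witness in $Y$.

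Put $R^e_0=\emptyset$. Let $R^e_{k+1}$ consist of the $e$-requests having a witness $u\in T$ such that either

- $u(e^\circ)=1$, or
- $u$ lies in an $e$-cluster whose members raise no $e$-requests outside $R^e_k$.

These sets increase, and they stabilize by stage $m2^m$. An $e$-request is *$e$-solved in $T$* if it lies in some $R^e_k$. This property persists when $T$ is enlarged.

A *game quasimodel* is a saturated set $T$ such that every joint request $(B,f)$ raised by a member is $e$-solved in $T$ for every $e\in B$.

**Lemma 10.** For SDKH+CI, the set $T_{\mathcal C}$ is a game quasimodel.

*Proof.* Fix $e\in E$ and put $G=G_e$. Let $\beta$ be the conjunction of the formulas $\mathrm{Pend}(B)\to f$ over all $e$-requests $(B,f)$ that are not $e$-solved in $T_{\mathcal C}$. Thus $\beta\in\Delta$ iff every $e$-request raised by $t_\Delta$ is $e$-solved. Put
$$\chi=e\wedge K_G\beta.$$

*Step 1: if $\chi\in\Delta$, every $e$-request witnessed by $t_\Delta$ is $e$-solved.* This is immediate if $e^\circ\in\Delta$. Otherwise $\{t_{\Delta'}:\Delta'\equiv_G\Delta\}$ is an $e$-cluster by Lemma 7(a). Each such $\Delta'$ contains $\beta$, so the members of this cluster raise only $e$-solved $e$-requests. The claim follows since the sets $R^e_k$ stabilize.

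*Step 2: $\mathrm{Step}^E_G\chi\to\chi$ belongs to every $\Delta\in\mathcal C$.* Suppose $\mathrm{Step}^E_G\chi\in\Delta$. The empty bundle gives $Kh_G\chi\in\Delta$. Monotonicity and (A7) give $e\in\Delta$.

Let $\Delta'\equiv_G\Delta$, and let $(B,f)$ be an $e$-request raised by $t_{\Delta'}$. The conjunct for $B\setminus\{e\}$ gives
$$Kh_{G_B}\Big(\chi\wedge\bigwedge(B\setminus\{e\})\Big)\in\Delta'.$$
Also $f\notin\Delta'$ and $G_B\subseteq G_f$. By Lemma 7(b) and T, some $\Delta''\in\mathcal C$ contains $\chi$ and all of $B\setminus\{e\}$, and omits $f$. Since $\chi$ implies $e$, the type $t_{\Delta''}$ witnesses $(B,f)$. By Step 1 this request is $e$-solved.

Hence $\beta\in\Delta'$ for every $\Delta'\equiv_G\Delta$. So $K_G\beta\in\Delta$, and $\chi\in\Delta$.

*Step 3: conclusion.* By Step 2, Lemma 7(a) and CI, every member of $\mathcal C$ contains $Kh_G\chi\to\chi$.

Every member also contains $e^\circ\to\chi$. Indeed, if $e^\circ\in\Delta$, then $e\in\Delta$, and no $\Delta'\equiv_G\Delta$ has a type raising an $e$-request.

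Now let $e\in\Delta$. By (A6), $Kh_Ge^\circ\in\Delta$. By Lemma 7(a) and (A4), $Kh_G\chi\in\Delta$. Hence $\chi\in\Delta$, and so $\beta\in\Delta$. If $e\notin\Delta$, then $t_\Delta$ raises no $e$-request at all. ∎

### Progress on all goals at once

**Lemma 11.** Let $T$ be a game quasimodel. There are an integer $Q\ge3$ with $Q=2^{O(n)}$, and a set $X$ of pairs $(t,r)$ with $t\in T$ and $r:E\to\{0,\dots,Q-1\}$, such that every $t\in T$ occurs and every $(t,r)\in X$ satisfies:

- **(X1)** For each demand $K_H\psi$ of $t$, there is $(u,r')\in X$ such that $u$ witnesses it and $r'(e)=r(e)$ whenever $G_e\subseteq H$.
- **(X2)** For each joint request $(B,f)$ raised by $t$, there is $(u,r')\in X$ such that $u$ witnesses it and $r'(e)<r(e)$ for all $e\in B$.

*Proof.* Put $\rho_e(t)=0$ if $e$ is not pending in $t$. Otherwise put $\rho_e(t)=k+1$, where $k$ is least such that $t$ lies in an $e$-cluster raising no $e$-requests outside $R^e_k$. Such a $k$ exists, because the members of $T$ in which $e$ is pending form an $e$-cluster. We have $\rho_e(t)<N:=m2^m+2$.

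An *obligation* of $t$ is a demand of $t$ or a joint request raised by $t$. It *concerns* $e$ if $e$ is pending in $t$ and it is either an $e$-request or a demand $K_H\psi$ with $G_e\subseteq H$.

Every obligation has a witness in $T$. If it concerns $e$, it has a witness $u$ with $\rho_e(u)\le\rho_e(t)$, and with strict inequality in the case of a request. For a demand, take $u$ in the cluster defining $\rho_e(t)=k+1$. For a request, take the witness that puts it in $R^e_k$.

Enumerate $E$ as $e_0,\dots,e_{m-1}$ and put $Q=mN$. For $\ell\in\mathbb Z_m$ define
$$r_{t,\ell}(e_j)=\begin{cases}((j-\ell)\bmod m)\,N+\rho_{e_\ell}(t)&\text{if }e_j\text{ is pending in }t,\\0&\text{otherwise.}\end{cases}$$
This value is below $Q$, and it is positive exactly when $e_j$ is pending in $t$.

*Claim.* For each $t$, $\ell$ and obligation of $t$, there are a witness $u$ and an index $\ell'$ with $r_{u,\ell'}(e)\le r_{t,\ell}(e)$ for every $e$ that the obligation concerns. For a request the inequalities are strict.

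If the obligation concerns $e_\ell$, take the witness described above for $e_\ell$ and keep $\ell'=\ell$. The first summand is unchanged. The second does not increase, and for a request it decreases. Otherwise take any witness and put $\ell'=\ell+1$. Every concerned $e_j$ then has $j\ne\ell$, so its first summand drops by $N$, while the second stays below $N$. In either case, a concerned goal that is no longer pending drops from a positive value to 0. This proves the claim.

Let $X$ consist of all $(t,r)$ such that $r\ge r_{t,\ell}$ pointwise for some $\ell$. Given such a pair and an obligation, take $u,\ell'$ from the claim.

For (X2), use $r'=r_{u,\ell'}$. For (X1), let $r'(e)=r(e)$ when $G_e\subseteq H$, and $r'(e)=r_{u,\ell'}(e)$ otherwise. A goal with $G_e\subseteq H$ is either concerned or pending in neither $t$ nor $u$. Hence $r'\ge r_{u,\ell'}$, and $(u,r')\in X$. ∎

**Lemma 12.** For every game quasimodel $T$ there is a game model satisfying (L1)–(L3) whose set of labels is $T$. It has $2^{O(n^2)}$ states and $m$ actions per agent.

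*Proof.* Take $X$ and $Q$ from Lemma 11. Apply Lemma 6 with two families of maps:

- $(t,r)\mapsto t(\mu)$, of group $G_\mu$, for modal $\mu\in\Sigma$ with $G_\mu\ne\emptyset$;
- $(t,r)\mapsto r(e)$, of group $G_e$, for $e\in E$.

Write $(t_x,r_x)$ for the pair underlying $x\in\widehat X$. Call $y\in\widehat X$ a *$B$-successor* of $x$ if $t_y(e)=1$ and $r_y(e)<r_x(e)$ for all $e\in B$. Then:

(∗) If $B$ is a bundle of goals pending in $t_x$, $t_x(f)=0$ and $G_B\subseteq G_f$, then $x$ has a $B$-successor $y$ with $t_y(f)=0$.

For nonempty $B$ this is (X2). For empty $B$ take $y=x$.

Let each $A_i$ be a private copy of $E$, so that each agent votes for a goal. Put
$$S=\widehat X\times E\times E^I.$$
Label a state by the type of its first coordinate, and let $\sim_i$ compare first coordinates only. Lemma 6, saturation and (X1) give (L1).

For $s=(x,f,\gamma)$ and a profile $\alpha\in E^I$, let
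$$B(s,\alpha)=\{e:\ e\text{ is pending in }t_x\text{ and }\alpha_i=e\text{ for all }i\in G_e\}.$$
This is a bundle, since each agent casts one vote. By (∗) applied to $f_0$, the element $x$ has a $B(s,\alpha)$-successor. Choose one, $y$, with $t_y(f)=0$ if possible, and put $o(s,\alpha)=(y,f,\alpha)$. This is injective in $\alpha$.

*(L2).* Put $r_e(x,f,\gamma)=r_x(e)$. This number, and whether $e$ is pending, are constant on $G_e$-classes. Where $e$ is pending, let all members of $G_e$ vote for $e$. Then $e\in B(s,\alpha)$ for every state $s$ of the class and every profile $\alpha$ extending these votes. This gives (L2).

*(L3).* Let $t_s(f)=0$ and $H=G_f$. The second coordinate is unobserved, so we may assume that $s=(x,f,\gamma)$. An $H$-action fixes the votes of some members of $H$. Extend it to $\alpha$ by letting everyone else vote for $f_0$, which is never pending. Then $G_{B(s,\alpha)}\subseteq H$. By (∗), the label of the outcome $o(s,\alpha)$ gives $f$ value 0.

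Finally, $|S|\le3^{|\Sigma|}\,Q^m\,Q^{O(n)}\,m^{|I|+1}=2^{O(n^2)}$. ∎

### Proof of Theorem 2

Soundness follows from the soundness of SDKH [1] and Lemma 9. Lemmas 10, 12 and 5 give completeness and the size bounds. Now let $1,2$ be distinct agents.

*SDKH is incomplete.* Consider
$$Kh_1p\wedge Kh_2q\ \to\ Kh_{\{1,2\}}\big((p\wedge Kh_2q)\vee(q\wedge Kh_1p)\big).$$
This is valid in independent models, by induction on the $Kh_1p$-rank. If the antecedent holds together with $K_1p$ or $K_2q$, the group already knows the disjunction. Otherwise intersect the two agents' rank-lowering actions. The intersection is executable on the group's class, and its outcomes satisfy the antecedent with smaller rank.

For a countermodel, take states $s,u,v$ and identity relations $\sim_i$. Let $p$ hold only at $u$ and $q$ only at $v$. The only atomic actions are $\{(s,u)\}$ for agent 1 and $\{(s,v)\}$ for agent 2. The antecedent holds at $s$, while the disjunction holds nowhere. So SDKH does not prove the formula.

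*Compactness fails.* Let $\Gamma$ consist of $q_0$, $Kh_1p$ and, for all $k\in\mathbb N$,
$$U\big(q_k\to(\neg q_{k+1}\wedge Kh_2q_{k+1})\big),\qquad U(Kh_2q_k\to\neg p).$$
The part with $k\le l$ holds at state 0 of the following game model. The states are $0,\dots,l+1$, and each $\sim_i$ is the identity. Each agent has one action, and $j$ moves to $\min(j+1,l+1)$. The letter $q_k$ holds only at $k$, and $p$ only at $l+1$.

Suppose $\Gamma$ holds somewhere in an independent model. Among the states satisfying $Kh_1p$ and some $Kh_2q_k$, choose $s$ of least $Kh_1p$-rank. This rank is positive, since $p$ fails at $s$. Some $Kh_2q_j$ is pending at $s$: if $Kh_2q_k$ holds but is not pending, then $q_k$ holds, so $Kh_2q_{k+1}$ is pending. By independence, the rank-lowering actions for $Kh_1p$ and $Kh_2q_j$ have a common outcome from $s$. This contradicts minimality. ∎

## 5. Complexity

We treat both logics together. "Quasimodel" and "request" mean the plain notions for SDKH, and the game and joint notions for SDKH+CI.

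A set of types *settles* a plain request if it contains a witness. It *settles* a joint request $(B,f)$ if that request is $e$-solved in the set for all $e\in B$. So a quasimodel is a saturated set that settles every request it raises. Settling persists when the set is enlarged.

By soundness and Lemmas 7 and 10, a satisfiable $\varphi$ has value 1 in a member of a quasimodel of total types. Conversely, by Lemmas 5, 8 and 12, any quasimodel with a member giving $\varphi$ value 1 yields a model of $\varphi$ in the appropriate class.

Whether $T$ settles a request is decidable in time polynomial in $n$, $|T|$ and the number of requests. For joint requests, note that $e$-clusters are closed under unions. To find the largest one raising no $e$-requests outside $R^e_k$, start with all members of $T$ in which $e$ is pending and which raise no such requests. Then repeatedly delete types lacking a required witness. This computes $R^e_{k+1}$ from $R^e_k$.

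### The exponential upper bound

For each $\equiv_\emptyset$-class of total types, start with the whole class. Repeatedly delete any type that has a demand without a remaining witness, or that raises a request not settled by the remaining set.

By monotonicity, no member of a quasimodel contained in the class is ever deleted. A nonempty final set is a quasimodel. Accept if a surviving type gives $\varphi$ value 1. There are $2^{O(n)}$ types and requests, so this takes time $2^{O(n)}$.

### At most two agents

If $|I|\le2$, bundles have at most two members, so there are polynomially many requests.

**Lemma 13.** If $|I|\le2$ and $T$ settles a set $R$ of requests, some $C\subseteq T$ of size polynomial in $n$ settles $R$.

*Proof.* For plain requests, keep one witness each.

For joint requests, consider each goal $e$ and each $e$-solved request. Keep a witness $u$ by which it first enters some $R^e_k$. If this uses a cluster $Y$, also keep witnesses in $Y$ for the $K_{G_e}$-demands of $u$. Then keep witnesses in $Y$ for the $K_I$-demands of $u$ and of those witnesses.

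The only groups containing $G_e$ are $G_e$ and $I$. Since $\equiv_H$-related types share their $K_H$-demands and witnesses, these $O(n^2)$ types form an $e$-cluster inside $Y$. By induction on $k$, the set $C$ of all kept types has the same sets $R^e_k$ as $T$. ∎

**One agent.** Take a quasimodel $T$ for $\varphi$, and apply Lemma 13 to the requests it raises. Add to $C$, from $T$, a type giving $\varphi$ value 1 and witnesses for the $U$-demands, which all members share. Then add witnesses for the $K_I$-demands of all types chosen so far. The result is a quasimodel of polynomial size. Guessing and checking it gives membership in NP.

**Two agents, without the empty group.** Let $I=\{1,2\}$. Let $\Sigma_k$ be the least closed set containing the members of $\Sigma$ of modal depth at most $k$. For $k\ge1$, define the closed set
$$D^i_k=\Sigma_{k-1}\cup\{\mu\in\Sigma_k:\mu\text{ is modal and }G_\mu=\{i\}\}.$$
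Given a set $R$ of requests, call a type with domain $D^i_k$ *$(i,k)$-good* if:

1. it raises only requests in $R$;
2. each of its $K_I$-demands has a witness with the same domain;
3. for the other agent $j$, each of its $K_j$-demands has a $(j,k-1)$-good witness.

Condition 3 is vacuous for $k=1$. Let $h$ be one more than the greatest modal depth in $\Sigma$. Call a total type *good* if it is both $(1,h)$-good and $(2,h)$-good. Goodness is decidable in polynomial space, by a recursion of depth at most $h$ that enumerates candidate witnesses.

The algorithm guesses $R$ and a polynomial-size set $C$ of total types. It checks that $C$ settles $R$, that all members of $C$ are good, and that one of them gives $\varphi$ value 1.

Suppose $\varphi$ is satisfiable. Take a quasimodel $T$ of total types for it, and let $R$ be the set of requests it raises. By induction on $k$, the restriction of any member of $T$ to $D^i_k$ is $(i,k)$-good: restrict its witnesses in $T$. For condition 3, note that $D^i_k$ and $D^j_{k-1}$ contain the same modal formulas of group $\{j\}$. Lemma 13, with a type for $\varphi$ added, now gives an accepting guess.

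Conversely, suppose the algorithm accepts. Let $T'$ consist of $C$ and all witnesses used in the successful recursive checks. We show that $T'$ is saturated.

- All demands of members of $C$ are witnessed directly.
- A type introduced by condition 3 is $\equiv_j$-related to its parent, so the parent's witnesses serve its $K_j$-demands. Its own goodness handles its other demands.
- A type introduced by condition 2 is $\equiv_I$-related to its parent, so it has the same demands, witnesses and requests.

The $\equiv_\emptyset$ condition is vacuous. Moreover, $T'$ raises only requests in $R$, and it settles them because it contains $C$. So $T'$ is a quasimodel. Since NPSPACE = PSPACE, this proves the upper bound.

### Lower bounds

Formulas without $Kh$ do not depend on actions. Deleting all actions gives an independent model. By Theorems 1 and 2, such formulas therefore have the same satisfiability status in all four classes.

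NP-hardness is inherited from propositional logic. PSPACE-hardness is inherited from two-agent S5 [10].

For EXPTIME-hardness we use the following EXPTIME-complete problem (see [11, 12]). Given basic modal formulas $\theta,\gamma$, is there a Kripke model $(W,R,V)$ in which $\theta$ holds somewhere and $\gamma$ holds everywhere?

Choose groups $(G,H,J)$ as follows. With two agents use $(\{1\},\{2\},\emptyset)$. With at least three use $(\{1,3\},\{2,3\},\{3\})$. Take a fresh letter $v$. Let $*$ fix letters, commute with the Boolean connectives, and satisfy
$$(\Box\psi)^*=K_G\big(\neg v\to K_H(v\to\psi^*)\big).$$
We claim that the instance is positive iff $v\wedge\theta^*\wedge K_J(v\to\gamma^*)$ is satisfiable.

Given $(W,R,V)$, take the disjoint union of $W$ and $R$ as states. Let $v$ hold exactly on $W$, and keep the valuation of the other letters there. A $\sim_1$-class consists of a vertex and its outgoing edges. A $\sim_2$-class consists of a vertex and its incoming edges. All other $\sim_i$ are universal. By induction, $\psi^*$ holds at a vertex iff $\psi$ holds there in the original model.

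Conversely, suppose the formula holds at $s$. Let $W$ be the set of $v$-states in $[s]_J$. Put $wRw'$ iff $w\sim_Gx\sim_Hw'$ for some $x$ where $v$ fails. Since $J\subseteq G\cap H$, such paths stay in $[s]_J$. The same induction shows that $\theta$ holds at $s$ and $\gamma$ holds throughout $W$.

This completes the proof of Theorem 3. ∎
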